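\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\ccH}{\mathcal{H}}
\newcommand{\ccB}{\mathcal{B}}
\newcommand{\ccR}{\mathcal{R}}
\newcommand{\ccU}{\mathcal{U}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}

\title{Transverse conics and non-standard lines\\ on contact Fano manifolds}
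\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nski, Kapustka and Kapustka described the locus swept by a divisor of
non-standard lines on a contact Fano manifold.
We give a short proof of their theorem in a stronger form:
there is no such divisor.
This is also a consequence of the recent classification of contact Fano manifolds,
but we use neither the classification nor the structure theory of varieties of
minimal rational tangents on which it rests.
The proof applies twice a single inequality for the self-intersection
of a section of a conic bundle over a curve.
\end{abstract}

{\footnotesize\noindent\textbf{keywords:}
contact Fano manifold, contact lines, free rational curves, twistor conics.}

\tableofcontents

\section{Introduction}\label{sect_intro}

Let $X$ be a connected complex projective manifold of dimension $2n+1\ge 3$.
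A \emph{contact structure} on $X$ consists of a line bundle $L$
and an exact sequence of vector bundles
\[
  0\to F\to TX\stackrel{\theta}{\to} L\to 0,
\]
for which the skew form $\ud\theta\colon\bigwedge^2F\to L$ is non-degenerate everywhere.
Then $\det TX\simeq L^{\otimes(n+1)}$, so $X$ is Fano exactly when $L$ is ample.
A \emph{contact line}, or just a \emph{line}, is a morphism $f\colon\PP^1\to X$
with $f^*L\simeq\ccO(1)$. We use the same word for its image.
A line is \emph{standard} if
\[
  f^*TX\simeq\ccO^{\oplus(n+1)}\oplus\ccO(1)^{\oplus(n-1)}\oplus\ccO(2).
\]

On a contact Fano manifold all lines through a general point are standard \cite{Keb01}.
The question whether non-standard lines can occur in codimension one arose from
\cite{Keb05}, see \cite[Rem.~3.2]{Buc10}.
Buczy\'nski, Kapustka and Kapustka showed that this would force a very special geometry.

\begin{thm}[{\cite[Thm~1.1]{BKK22}}]\label{thm_BKK}
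Let $\ccH$ be an irreducible component of the space of lines on a contact Fano manifold $X$.
Assume that all members of an irreducible subset $\ccB\subset\ccH$ of codimension $1$
are non-standard, and write $B\subset X$ for their union. Then:
\begin{enumerate}
 \item $B$ is an irreducible divisor, and it is not normal.
 \item If $\xi\colon\ccU\to B$ is the normalisation, then $\ccU$ is a projective bundle
       $\pi\colon\PP(E)\to\ccR$ over a normal variety,
       where $E\simeq(\pi_*\xi^*L)^*$ has rank $n+1$.
 \item Each fibre $\PP^n$ of $\pi$ normalises its image under $\xi$,
       and $\xi^*L$ restricts to $\ccO_{\PP^n}(1)$ on it.
\end{enumerate}
\end{thm}

We take the space of lines inside the Chow variety, as does the proof in \cite{BKK22}.
The statement there names the corresponding component of the Hilbert scheme.
In both readings $\ccB$ is a $(3n-2)$-dimensional family of pairwise distinct
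non-standard lines, and nothing else about it will be used.

It turns out to be easier to exclude $\ccB$ than to describe it.

\begin{thm}\label{thm_main}
Let $X$ be a contact Fano manifold of dimension $2n+1$.
The union $N\subset X$ of all non-standard lines is a closed subset of codimension at least $2$.
Every component of the space of lines has dimension $3n-1$,
while the non-standard lines form a subset of dimension at most $3n-3$.
\end{thm}

Thus no subset $\ccB$ satisfies the hypothesis of Theorem~\ref{thm_BKK},
and all three of its assertions follow.
Theorem~\ref{thm_main} is not new as a statement, since contact Fano manifolds
are now known to be homogeneous \cite{Ope26}, \cite{HLW26b}, \cite{Fu26}.
Our contribution is a short and direct proof.
Its tools are the textbook deformation theory of rational curves,
Kodaira vanishing, and intersection numbers on a ruled surface.
The only result on contact manifolds that we use without proof is
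Theorem~\ref{thm_LS}, which settles the case $b_2(X)\ge2$.

Section~\ref{sect_context} compares the argument with the earlier ones,
and Section~\ref{sect_parameter} lists the general facts we need.
Sections~\ref{sect_lines} and~\ref{sect_conics} deal with curves of degree one and two, respectively.
Both theorems are proved in Section~\ref{sect_divisors}.

\section{Context and history}\label{sect_context}

\subsection{Reduction to Picard number one}

\begin{thm}[{\cite[Cor.~4.2]{LS94}}]\label{thm_LS}
A contact Fano manifold of dimension $2n+1$ with $b_2\ge2$
is isomorphic to $\PP(T^*\PP^{n+1})$.
\end{thm}

This manifold is homogeneous and will cause no difficulty.
A Fano manifold with $b_2=1$ has Picard group $\ZZ$,
and Theorem~\ref{thm_main} is trivial if there are no lines.
So the work is done under the following assumptions.

\begin{setting}[contact Fano setting]\label{sett_Fano}
$X$ is a contact Fano manifold of dimension $2n+1\ge3$,
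with $F$, $L$ and $\theta$ as above.
It contains a line, and $\Pic X\simeq\ZZ$.
In particular, every prime divisor on $X$ is ample, and so it meets every curve.
\end{setting}

\subsection{Earlier proofs}

Two routes to Theorem~\ref{thm_BKK} are available in the literature.
The original one \cite{BKK22} first bounds the dimension of the family of singular lines.
It then integrates a rank one foliation on $B$, shows that its leaves sweep out planes,
and assembles the planes into $n$-dimensional linear spaces.
It relies on a characterisation of projective space, used twice,
and on a characterisation of projective bundles.

The second route goes through homogeneity.
This was proved by OpenAI \cite{Ope26}, and by Hu, Liu and Wan,
first for twistor spaces \cite{HLW26a} and then in general \cite{HLW26b}.
A simplified account is due to Fu \cite{Fu26}.
These proofs study very free curves of degree two transverse to $F$.
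As explained in \cite{Fu26}, such \emph{twistor conics} and their two-point evaluation map
go back to Wi\'sniewski \cite{Wis00}.
To find one on an arbitrary contact Fano manifold,
\cite{Ope26}, \cite{HLW26b} and \cite{Fu26} smooth a pair of lines whose positive subbundles
(see \S\ref{sect_splitting}) are complementary in $F$.
The existence of this pair depends on the smoothness of the variety of minimal rational tangents
\cite{Keb05}, \cite{Buc10}, and on the secant geometry of Legendrian varieties \cite{LM07}.
The conics then provide multivalued vector fields,
which are extended over a compactified space of conics and finally descended to $X$.

\subsection{Sketch of the proof}

We smooth \emph{any} two free lines whose tangents at a common point are not perpendicular,
and obtain a conic transverse to $F$, with no control of its splitting type.
Next we consider a one-parameter family of transverse conics through a fixed point $y$.
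We show that a section of this family which avoids the lines through $y$
has non-negative self-intersection (Lemma~\ref{lem_key}). This has two consequences.
\begin{itemize}
 \item The section cannot be contracted to a point.
       So a transverse conic does not move with two suitable points fixed,
       and by a dimension count it deforms to a very free one.
 \item If the section covers a line, then the tangents to the conics
       have no component in a negative summand of $TX$ along that line.
       So every line meeting a very free transverse conic is standard.
\end{itemize}
As the conic meets every divisor, non-standard lines cannot sweep out a divisor.

Two ideas are borrowed from the proofs of homogeneity.
One is to smooth two non-perpendicular lines \cite[\S4]{Ope26}.
The other is that at a node $uv=t^k$ of a family of conics the contact form,
restricted to the fibres, vanishes to order at least $k$;
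see \cite[\S5]{Ope26} and \cite[Prop.~3.3]{HLW26a}.
Lemma~\ref{lem_key} is a numerical, one-parameter form of the extension statements
derived there from this observation, and we prove it in full.
We depart from those articles in the two applications.
The first one replaces the theory of varieties of minimal rational tangents and their secants.
The second one reaches the lines without any descent.

\section{Parameter spaces for rational curves}\label{sect_parameter}

A morphism $f\colon\PP^1\to X$ is \emph{free} (respectively, \emph{very free})
if all summands of $f^*TX$ have non-negative (respectively, positive) degree.
Both conditions are open in families.
A prime denotes the derivative with respect to a local coordinate $z$ on $\PP^1$.
The facts below hold for any complex projective manifold $X$ with an ample line bundle $L$.

\begin{prop}[{\cite[\S\S II.1--II.3, II.5, II.7]{Kol96}}]\label{prop_facts}
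\leavevmode
\begin{enumerate}
 \item\label{it_hom}
   Morphisms $\PP^1\to X$ of a fixed degree form a quasi-projective scheme.
   Its tangent space at $f$ is $H^0(f^*TX)$, and the differential of $f\mapsto f(p)$
   is $s\mapsto s(p)$.
   Each irreducible component through $f$ has dimension at least $\deg f^*TX+\dim X$.
 \item\label{it_smooth}
   On the space of free morphisms, the map $f\mapsto f(0)\in X$ is smooth.
   On the space of very free morphisms, the maps $f\mapsto(f(0),f(\infty))\in X\times X$
   and $f\mapsto f'(0)\in TX$ are smooth.
   A family of rational curves covering $X$ has a free member.
 \item\label{it_smoothing}
   Let $\Sigma\to\CC$ be the blow up of $\CC\times\PP^1$ at a point over $0$.
   A morphism $\Sigma_0\to X$ from the central fibre, which is free on both components,
   extends holomorphically to the part of $\Sigma$ over a small disc around $0$.
 \item\label{it_chow}
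   Rational curves of $L$-degree $1$ form a projective subset of the Chow variety,
   in which the non-free ones are closed.
   Only finitely many of them pass through two given distinct points (bend and break).
\end{enumerate}
\end{prop}

\section{Lines on contact Fano manifolds}\label{sect_lines}

The statements of this section are known, see \cite[Prop.~2.8]{KPSW00},
\cite[Lem.~3.5, Prop.~4.1, Thm~4.4]{Keb01} and \cite[\S5]{BKK22}.
We include proofs of the little that we need.

\subsection{Splitting types and loci of lines}\label{sect_splitting}

In this subsection $X$ is any contact Fano manifold.
Every line $f$ is tangent to $F$, because $\theta\circ\ud f$ is a map $\ccO(2)\to\ccO(1)$.
Let $P_f\subset f^*TX$ be the sum of the summands of positive degree.
A section of $f^*TX$ vanishing at a point $p$ is a section of $P_f$,
and such sections generate $P_f$ away from $p$.

\begin{lemma}\label{lem_splitting}
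For every line $f$ the bundle $P_f$ has rank $n$ and is contained in $f^*F$.
In particular, a line is standard if and only if it is free.
\end{lemma}

\begin{proof}
Take $s\in H^0(f^*TX)$. Trivialise $L$ locally, so that $\theta$ becomes a $1$-form, and consider
\[
  \bigl(\theta(s)'-\ud\theta(f',s)\bigr)\,\ud z.
\]
Since $\theta(f')=0$, replacing $\theta$ with $h\theta$ multiplies this expression by $h$.
Hence it defines a global section of $\Omega^1_{\PP^1}\otimes f^*L\simeq\ccO(-1)$,
which must be zero.
Thus if $s(p)=0$, then $\theta(s)\in H^0(\ccO(1))$ has a double zero at $p$,
and so $\theta(s)=0$. This proves $P_f\subset f^*F$.

It follows that $P_f$ is also the sum of the positive summands of $f^*F$.
As $f^*F\simeq(f^*F)^*\otimes\ccO(1)$, the degrees of the $2n$ summands of $f^*F$
are symmetric under $a\mapsto1-a$, so exactly $n$ of them are positive.
If $f$ is free, these $n$ positive degrees add up to $\deg f^*TX=n+1$, and $f$ is standard.
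\end{proof}

For $x\in X$ let $H_x$ be the union of \emph{all} lines through $x$.
It is closed by Proposition~\ref{prop_facts}\ref{it_chow}.

\begin{lemma}\label{lem_Hx}
Any irreducible subvariety $Z\subset H_x$ has dimension at most $n$
and is tangent to $F$ at its general point.
\end{lemma}

\begin{proof}
We may assume $\dim Z>0$.
Then some irreducible variety of lines $f$ with $f(0)=x$ and $f(\infty)\in Z$
dominates $Z$ via $f\mapsto f(\infty)$.
By generic smoothness, for a general such $f$ every vector of $T_{f(\infty)}Z$
has the form $s(\infty)$ with $s\in H^0(f^*TX)$ and $s(0)=0$.
So $T_{f(\infty)}Z\subset(P_f)_\infty$, and Lemma~\ref{lem_splitting} applies.
\end{proof}

\begin{cor}\label{cor_dim}
If $\ccB$ is a non-empty closed subset of the space of lines with union $B\subset X$, then
\begin{equation}\label{equ_dim}
  \dim\ccB\le\dim B+n-2.
\end{equation}
Every component $\ccH$ of the space of lines has dimension $3n-1$,
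covers $X$, and has a free member.
\end{cor}

\begin{proof}
The triples $(C,x,y)$, where $C\in\ccB$ and $x\ne y$ are points of $C$,
form a set of dimension $\dim\ccB+2$.
Forgetting $C$ has finite fibres by Proposition~\ref{prop_facts}\ref{it_chow}.
As $x\in B$ and $y\in H_x$, Lemma~\ref{lem_Hx} gives \eqref{equ_dim}.
By Proposition~\ref{prop_facts}\ref{it_hom} we have $\dim\ccH\ge(n+1)+(2n+1)-3=3n-1$.
Comparing with \eqref{equ_dim}, we see that equality holds and that $\ccH$ covers $X$.
The last claim follows from Proposition~\ref{prop_facts}\ref{it_smooth}.
\end{proof}

\subsection{Two lines which are not perpendicular}

\begin{lemma}\label{lem_pair}
In Setting~\ref{sett_Fano}, there are free lines $f_1$, $f_2$ such that
$f_1(0)=f_2(0)$ and $\ud\theta(f_1'(0),f_2'(0))\ne0$.
\end{lemma}

\begin{proof}
Let $M$ be the space of parametrised free lines. It is non-empty by Corollary~\ref{cor_dim}.
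The map $\varepsilon\colon M\to X$, $f\mapsto f(0)$, is smooth,
and its image $U$ is the union of all free lines.
Thus $U$ is open and meets every divisor, so $X\setminus U$ has codimension at least~$2$.

For $x\in U$ let $W_x\subset F_x$ be the span of the vectors $f'(0)$
with $f\in\varepsilon^{-1}(x)$.
Suppose that the lemma fails. Then $W_x$ is isotropic, so $\dim W_x\le n$.
The map $\varepsilon^{-1}(x)\to W_x$, $f\mapsto f'(0)$, has differential $s\mapsto s'(0)$,
defined on all sections of $f^*TX$ vanishing at $0$.
The image of this differential is $(P_f)_0$, which has dimension $n$.
Hence $W_x=(P_f)_0$ for every $f\in\varepsilon^{-1}(x)$.

The splitting type is constant on $M$, so the spaces $(P_f)_0$
form a subbundle of $\varepsilon^*TX$.
It is constant on the fibres of the smooth surjection $M\to U$,
and therefore descends to a subbundle $W\subset TU$ of rank $n$.
Reparametrising a free line $f$, we see that $f^*W=P_f$, so $f^*(TU/W)$ is trivial.
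Thus the line bundle $\det(TU/W)^*\subset\Omega^{n+1}_U$ has degree zero on $f$.
Since $\Pic U=\Pic X\simeq\ZZ$, it is trivial.
We obtain a non-zero $(n+1)$-form on $U$, and it extends to $X$.
But $h^0(\Omega_X^{n+1})=h^{n+1}(\ccO_X)=0$ by Kodaira vanishing, a contradiction.
\end{proof}

\section{Transverse conics}\label{sect_conics}

A \emph{conic} is a morphism $g\colon\PP^1\to X$ with $g^*L\simeq\ccO(2)$.
The map $\theta\circ\ud g\colon\ccO(2)\to\ccO(2)$ is either zero or an isomorphism,
and in the second case we call $g$ \emph{transverse}.
This is an open condition.
A transverse conic is birational onto its image,
since otherwise the image would be a line, hence tangent to $F$.

\subsection{Smoothing a pair of lines}

\begin{lemma}\label{lem_conic}
In Setting~\ref{sett_Fano}, there exists a transverse conic.
\end{lemma}

\begin{proof}
Glue the lines $f_1$, $f_2$ of Lemma~\ref{lem_pair} at $0$,
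and let $h$ be an extension given by Proposition~\ref{prop_facts}\ref{it_smoothing}.
Its restrictions to the smooth fibres of $\Sigma$ are conics.
Suppose that none of them is transverse.
Near the node choose coordinates $u$, $v$ in which the map to the disc is $t=uv$.
Trivialise $L$ and write $h^*\theta=a\,\ud u+b\,\ud v$.
This form vanishes on the vertical field $u\partial_u-v\partial_v$, that is, $ua=vb$.
Hence $a=vc$ and $b=uc$ for a holomorphic function $c$, and $h^*\theta=c\,\ud t$.
So $h^*\ud\theta=\ud c\wedge\ud t$ vanishes at the node, where $\ud t=0$.
This contradicts $\ud\theta(f_1'(0),f_2'(0))\ne0$.
\end{proof}

\subsection{Conics through a fixed point}

\begin{setting}[a family of conics]\label{sett_family}
In Setting~\ref{sett_Fano}, fix $y\in X$.
Let $T^0$ be a smooth connected algebraic curve with smooth completion $T$,
and let $(g_t)_{t\in T^0}$ be an algebraic family of transverse conics with $g_t(\infty)=y$.
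Denote by $\gamma\colon T\to X$ the extension of $t\mapsto g_t(0)$, and assume that
\begin{equation}\label{equ_disjoint}
  \gamma(T)\cap H_y=\emptyset.
\end{equation}
The map $T^0\times\PP^1\to T^0\times X$, $(t,z)\mapsto(t,g_t(z))$,
is finite and birational onto its image.
Let $S$ be the normalisation of the closure of this image in $T\times X$, with projections
\[
  T\stackrel{\pi}{\longleftarrow}S\stackrel{e}{\longrightarrow}X.
\]
Thus $\pi^{-1}(T^0)=T^0\times\PP^1$.
The closures $\sigma_0$ and $\sigma_\infty$ of $T^0\times\{0\}$ and $T^0\times\{\infty\}$
are sections of $\pi$, with $e|_{\sigma_0}=\gamma$ and $e(\sigma_\infty)=\{y\}$.
They are disjoint, because $y\in H_y$ by Corollary~\ref{cor_dim}.
\end{setting}

\begin{lemma}\label{lem_key}
In Setting~\ref{sett_family}, the map $\pi$ is smooth along $\sigma_0$, and $\sigma_0^2\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the singular fibres.}
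The map $\pi$ is flat with general fibre $\PP^1$.
So every fibre is connected, has $\chi(\ccO)=1$, and has rational components.
The bundle $e^*L$ has degree $2$ on the fibre and positive degree on each component.
A component of degree $1$ is mapped onto a line,
so by \eqref{equ_disjoint} it cannot meet both $\sigma_0$ and $\sigma_\infty$.
In particular, no fibre is a double curve.
A generically reduced Cartier divisor on a normal surface is reduced,
so all fibres are reduced.

Now $\chi(\ccO)=1$ shows that a fibre is either $\PP^1$,
or two copies of $\PP^1$ meeting in one node.
In the second case both components have degree $1$,
so $\sigma_0$ and $\sigma_\infty$ meet different components and avoid the node.
Near the node, $S$ is analytically the surface $uv=t^k$,
where $t$ is a local coordinate on $T$ and $k\ge1$.
Let $\delta$ be the sum of the integers $k$ over all singular fibres.

\emph{Step 2: the two sections.} We claim that
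\begin{equation}\label{equ_sum}
  \sigma_0^2+\sigma_\infty^2=-\delta.
\end{equation}
On the minimal resolution of $S$ a singular fibre becomes a reduced chain of $k+1$
smooth rational curves. The two ends are $(-1)$-curves and the others are $(-2)$-curves.
Contract $k$ of them in turn, starting from the end which meets $\sigma_\infty$.
Each contraction raises $\sigma_\infty^2$ by one and takes place away from $\sigma_0$.
Having done so in all singular fibres, we get two disjoint sections of a $\PP^1$-bundle.
Their difference is numerically a multiple of a fibre,
so their self-intersections add up to zero. This gives \eqref{equ_sum}.

\emph{Step 3: the contact form.}
Let $\omega_{S/T}$ be the relative dualising line bundle.
It agrees with $\Omega^1_{S/T}$ away from the nodes,
and near a node it is generated by $\ud u/u=-\ud v/v$.
The bundle $\omega_{S/T}\otimes e^*L$ has degree zero on each component of each fibre.
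Hence it is trivial on the fibres, and is isomorphic to $\pi^*A$ for a line bundle $A$ on $T$.
Restricting to $\sigma_\infty$, where $e^*L$ is trivial, we find $\deg A=-\sigma_\infty^2$.

The image of $e^*\theta$ in $H^0(\omega_{S/T}\otimes e^*L)$ is the pull-back
of a section $\lambda\in H^0(T,A)$, and $\lambda\ne0$ because the conics $g_t$ are transverse.
Near a node, trivialise $L$ and write $e^*\theta=a\,\ud u+b\,\ud v+c\,\ud t$
with $a$, $b$, $c$ holomorphic.
The image of this form in $\omega_{S/T}$ is
\[
  (ua-vb)\,\frac{\ud u}{u}.
\]
Thus the function $\lambda(t)$ belongs to the ideal $(u,v)$ of $\CC\{u,v,t\}/(uv-t^k)$.
The quotient by this ideal is $\CC\{t\}/(t^k)$, so $\lambda$ vanishes to order at least $k$.
Summing over the nodes we get $\deg A\ge\delta$, and by \eqref{equ_sum}
\[
  \sigma_0^2=-\sigma_\infty^2-\delta=\deg A-\delta\ge0.\qedhere
\]
\end{proof}

\section{Divisors of non-standard lines}\label{sect_divisors}

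We now apply Lemma~\ref{lem_key} twice, first with $\gamma(T)$ a point,
and then with $\gamma(T)$ a line.

\subsection{Fixing the second point}

\begin{prop}\label{prop_very_free}
In Setting~\ref{sett_Fano}, there exists a very free transverse conic.
\end{prop}

\begin{proof}
Let $g$ be a transverse conic (Lemma~\ref{lem_conic}) and put $y=g(\infty)$.
By Lemma~\ref{lem_Hx} the image of $g$ is not contained in $H_y$,
so after a reparametrisation fixing $\infty$ we have $x:=g(0)\notin H_y$.
Let $M$ be a reduced irreducible component of the space of transverse conics containing $g$.
By Proposition~\ref{prop_facts}\ref{it_hom},
\[
  \dim M\ge2(n+1)+(2n+1)=\dim(X\times X)+1.
\]
We claim that the evaluation $\ev\colon M\to X\times X$ at $0$ and $\infty$ is dominant.

Otherwise every component of $\ev^{-1}(x,y)$ has dimension at least $2$.
The members of this fibre with the same image as $g$ are the maps $g\circ\varphi$,
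where $\varphi$ is an automorphism of $\PP^1$ with $\varphi(0)\in g^{-1}(x)$
and $\varphi(\infty)\in g^{-1}(y)$. They form a set of dimension $1$.
Hence some irreducible curve in $\ev^{-1}(x,y)$ joins $g$ to a conic with a different image.
Taking its normalisation for $T^0$, we are in Setting~\ref{sett_family},
with $\gamma(T)=\{x\}$ and $\dim e(S)=2$.
So $(e^*L)^2>0$ and $e^*L\cdot\sigma_0=0$.
The Hodge index theorem, applied on a resolution of $S$, gives $\sigma_0^2<0$,
contrary to Lemma~\ref{lem_key}.

Thus $\ev$ is dominant. By generic smoothness, for a general $h\in M$ the map
$H^0(h^*TX)\to T_{h(0)}X\oplus T_{h(\infty)}X$ is surjective.
This means that every summand of $h^*TX$ has positive degree.
\end{proof}

\subsection{Sliding the second point along a line}

\begin{prop}\label{prop_free}
In Setting~\ref{sett_Fano}, every line which meets a very free transverse conic is standard.
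\end{prop}

\begin{proof}
Let $V$ be the space of very free transverse conics, and let $f$ be a line meeting one of them.
After a reparametrisation of $f$, the set $V_0=\{g\in V\mid g(0)=f(0)\}$ is non-empty.
Suppose that $f$ is not standard.
By Lemma~\ref{lem_splitting} there is a surjection $\alpha\colon f^*TX\to\ccO(-m)$ with $m>0$.

The lines meeting $f(\PP^1)$ sweep out a closed set of dimension at most $n+1<\dim X$,
by Lemma~\ref{lem_Hx}.
The maps $g\mapsto g(\infty)\in X$ and $g\mapsto g'(0)\in T_{f(0)}X$ are smooth on $V_0$,
by Proposition~\ref{prop_facts}\ref{it_smooth}.
Hence a general $g\in V_0$ satisfies $\alpha_0(g'(0))\ne0$,
and the point $y=g(\infty)$ satisfies $f(\PP^1)\cap H_y=\emptyset$.
Fix this $y$ and consider
\[
  \bigl\{(p,g)\in\PP^1\times V \bigm| g(0)=f(p),\ g(\infty)=y,\ \alpha_p(g'(0))\ne0\bigr\}.
\]
This set is non-empty. It is smooth over $\PP^1$,
being open in a base change of the smooth map $V\to X\times X$.
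So it contains a smooth connected locally closed curve $T^0$ dominating $\PP^1$.
We are again in Setting~\ref{sett_family},
now with $\gamma=f\circ\rho$ for a finite map $\rho\colon T\to\PP^1$.

Since $\pi$ is smooth along $\sigma_0\simeq T$, the vertical tangent bundle
$T_{S/T}|_{\sigma_0}$ is isomorphic to the normal bundle of $\sigma_0$,
and has degree $\sigma_0^2$. The composition
\[
  T_{S/T}|_{\sigma_0}\xrightarrow{\ \ud e\ }\rho^*f^*TX
  \xrightarrow{\ \rho^*\alpha\ }\rho^*\ccO(-m)
\]
sends $\partial_z$ to $\alpha_{\rho(t)}(g_t'(0))\ne0$ at each $t\in T^0$.
Therefore $\sigma_0^2\le-m\deg\rho<0$, contrary to Lemma~\ref{lem_key}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{thm_main} and~\ref{thm_BKK}]
The components of the space of lines have dimension $3n-1$ by Corollary~\ref{cor_dim}.
By Lemma~\ref{lem_splitting} and Proposition~\ref{prop_facts}\ref{it_chow},
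the non-standard lines form a projective family, so their union $N$ is closed.
Assume that $N\ne\emptyset$, as otherwise there is nothing more to prove.

Then $TX$ is not globally generated, so $X$ is not the homogeneous manifold $\PP(T^*\PP^{n+1})$.
By Theorem~\ref{thm_LS} we are in Setting~\ref{sett_Fano}.
Proposition~\ref{prop_very_free} provides a very free transverse conic,
and by Proposition~\ref{prop_free} this conic is disjoint from $N$.
Since it meets every divisor, $N$ contains no divisor, that is, $\dim N\le2n-1$.
By \eqref{equ_dim} the family of non-standard lines has dimension at most $3n-3$.
This proves Theorem~\ref{thm_main}.

A subset $\ccB$ as in Theorem~\ref{thm_BKK} would be a family of non-standard lines
of dimension $3n-2$. There is no such family, so Theorem~\ref{thm_BKK} holds as well.
\end{proof}

\begin{rem}
Theorem~\ref{thm_main} also yields the statement which motivated Theorem~\ref{thm_BKK}:
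for each component $\ccH$, the lines from $\ccH$ through a general point form an irreducible family.
Indeed, the normalised universal family over $\ccH$ is irreducible,
and its map to $X$ is proper and surjective.
This map is smooth over $X\setminus N$, because all lines meeting $X\setminus N$ are free.
Its Stein factorisation is therefore a connected \'etale cover of $X\setminus N$.
Fano manifolds are simply connected and $N$ has codimension at least $2$, so this cover is trivial.
Hence the fibres over $X\setminus N$ are smooth and connected.
This irreducibility was asserted in \cite{Keb05};
for another proof see \cite[\S3]{HLW26b}.
\end{rem}

\end{document}
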